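# Integrable Cosmologies in Hyperextended Scalar-Tensor Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Friedmann equations of a scalar-tensor theory with arbitrary $G(\phi)$ and $\omega(\phi)$ are known to reduce to quadratures for vacuum, radiation and stiff matter. We determine all the analytic theories whose curved models are integrable when radiation is accompanied by a fluid of any other barotropic index $\gamma$, apart from seven values of $\gamma$. Either $G$ is constant or it obeys one explicit third-order equation, and we give the general solution in each case. For dust, only General Relativity and the theories of conformal type remain. We also prove, with no exceptional values, that radiation and stiff matter are the only fluids for which every theory is integrable.

PACS numbers: 04.50.Kd, 04.20.Jb, 98.80.Jk, 02.30.Ik

## I. Introduction

Scalar-tensor theories, beginning with that of Brans and Dicke (BD) [1], are the standard way of letting the gravitational constant of General Relativity (GR) evolve. Their cosmological tests involve several epochs, so one would like general solutions that contain matter and radiation together.

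For an arbitrary coupling $\omega(\phi)$, Barrow [2] integrated the Friedmann-Robertson-Walker (FRW) equations of all curvatures in vacuum and with radiation. Mimoso and Wands [3] added stiff matter. Torres and Vucetich [4] carried these three cases over to the hyperextended theories, where $G(\phi)$ is a second free function which need not be invertible. For other fluids, including dust, there is an indirect method for flat models, in which the coupling is deduced from a chosen solution [5].

Other results concern particular theories. Conformally coupled fields with matter were solved by Bekenstein [6]. Integrable potentials have been found with radiation and curvature [7], in flat models [8], and for non-minimal couplings [9]. Fermi, Gengo and Pizzocchero [10] added matter and curvature to the potentials of [8], and pointed out that non-minimal coupling in the presence of a fluid remained to be treated.

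In the opposite direction, non-integrability has been proved for minimally and conformally coupled fields with polynomial potentials [11]. In mechanics there are classifications involving a free function, for homogeneous potentials of special degrees [12]. These works linearize about a particular solution, which in our problem would require $G$ to have a stationary point.

Here we leave both functions arbitrary and decide which theories are integrable. For a fluid of pressure $(\gamma-1)\rho$, $0\le\gamma\le2$, together with radiation and curvature, we obtain a necessary and sufficient condition whenever $\gamma$ lies outside the set

$$
\mathcal S=\{0,\ 1/6,\ 1/3,\ 1/2,\ 5/6,\ 10/9,\ 5/3\}. \tag{1}
$$

No stationary point is needed, and the conserved quantity is not assumed to be polynomial in the velocities. We follow solutions along complex loops, as in Ziglin's theory [13,14], and expand in iterated integrals [15]. The new step is to show that a third-order term in the commutator of two loops factorizes, and to compute it in closed form.

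Section II sets up the equations and Section III solves them for three families of theories. Section IV proves that the list is complete. Section V sharpens this for non-invertible $G$, Section VI treats particular fluids and couplings, and Section VII contains our conclusions.

## II. Friedmann-Robertson-Walker Models

We take the lagrangian density

$$
L=G(\phi)^{-1}R-\frac{\omega(\phi)}{\phi}\,\phi_{,\mu}\phi^{,\mu}+16\pi L_M \tag{2}
$$

and the variables of Ref. [4],

$$
X=\frac{a^2}{G},\qquad Y=\int\left[\left(\frac1G\frac{dG}{d\phi}\right)^2+\frac{2\omega G}{3\phi}\right]^{1/2}d\phi . \tag{3}
$$

We work near a value $\phi_0$ where $G$ and $\omega/\phi$ are analytic, and where $G$ and the bracket in (3) are positive.

The universe contains the fluid, with density $3M/8\pi a^{3\gamma}$, and radiation, with density $3M_r/8\pi a^4$. Put $N=4-3\gamma$, and let a prime denote the derivative in conformal time $\eta$. Adding the two sources, the field equations of [4] read

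$$
\begin{aligned}
X'^2+4kX^2-(XY')^2&=4MX(XG)^{N/2}+4M_rX,\\
(XY')'&=-MN(XG)^{N/2}\,\frac{d\ln G}{dY},\\
X''+4kX&=(N+2)M(XG)^{N/2}+2M_r .
\end{aligned}\tag{4}
$$

Define

$$
r=\sqrt X,\qquad \psi=Y/2,\qquad K=rr',\qquad p=r^2\psi',\qquad f(\psi)=G^{N/2},
$$

and write $f_n=d^nf/d\psi^n$ and $\psi_0=\psi(\phi_0)$. The theory enters only through $f$. The first two equations become

$$
K^2=p^2+M_rr^2-kr^4+Mr^{N+2}f,\qquad p'=-\tfrac12Mr^Nf_1 . \tag{5}
$$

In terms of $u=re^{\psi}$, $v=re^{-\psi}$ and $W(u,v)=r^Nf(\psi)=a^N$, the whole system is

$$
u''+ku=MW_v,\qquad v''+kv=MW_u,\qquad u'v'+kuv-MW=M_r . \tag{6}
$$

This is a Hamiltonian system with two degrees of freedom and energy $M_r$. The function $W$ is homogeneous of degree $N$.

A state of the universe is given by $(\ln r,\psi,K,p,M)$, and $M$ and $M_r$ are conserved. We call the model *integrable* near $\phi_0$ if it has a third first integral, functionally independent of these two, which is meromorphic for

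$$
(\ln r,K,p)\in\mathbb C^3,\qquad |\psi-\psi_0|\ \text{and}\ |M|\ \text{small}.
$$

This is meromorphic Liouville integrability, with the fluid density counted among the variables. It allows arbitrary powers and logarithms of the scale factor, and it is local in $\phi$.

For $\gamma=4/3$ the third integral is $p$, and for $\gamma=2$ it is $p^2+Mf$. These are the integrals behind Refs. [2-4]. If $G$ is constant, $p$ is conserved for every fluid and (5) gives $r(\eta)$ by a quadrature. From now on $N\neq0$.

## III. Cosmological Solutions

Suppose that $\mu W_{vv}=\nu W_{uu}$ for real constants $\mu,\nu$, not both zero. By homogeneity, the gradient of $\mu uW_v+\nu vW_u$ is then $N(\mu W_v,\nu W_u)$. Hence (6) conserves

$$
I=\mu(u'^2+ku^2)+\nu(v'^2+kv^2)-\frac{2M}{N}\,(\mu uW_v+\nu vW_u). \tag{7}
$$

Its dependence on the velocities shows that $I$ is independent of $M$ and $M_r$, so the model is integrable.

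To express the condition through $f$, let $g=f_2+N(N-2)f$ and $h=2(N-1)f_1$. Then

$$
4W_{uu}=r^{N-2}e^{-2\psi}(g+h),\qquad 4W_{vv}=r^{N-2}e^{2\psi}(g-h).
$$

The two functions of $\psi$ on the right are linearly dependent exactly when their Wronskian vanishes. This Wronskian is $4(g^2-h^2)+2(hg_1-gh_1)=4E[f]$, where

$$
\begin{aligned}
E[f]={}&(N-1)f_1f_3+(2-N)f_2^2+N(N-2)(3-N)ff_2\\
&+(N-1)(N^2-6N+4)f_1^2+N^2(N-2)^2f^2 .
\end{aligned}\tag{8}
$$

So every theory with $E[f]=0$ is integrable.

A shift or reflection of $\psi$ brings $(\mu,\nu)$ to a multiple of $(1,1)$, $(1,-1)$ or $(1,0)$. The three resulting ways of solving (6) are classical [16] and were used for scalar potentials in [7,8,10]. Here they apply to the gravitational coupling, for all $\gamma\ne4/3$, all $k$ and all $M_r$, including $M_r=0$. In each case $C$ is an integration constant, and the physical variables follow from $Y(\phi)=\ln(u/v)$ and $a^2=uvG$.

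### A. Separable couplings

For $(1,1)$, $W$ obeys the wave equation. With $x=(u+v)/2$ and $y=(u-v)/2$, homogeneity gives $W=c_1x^N+c_2y^N$, that is,

$$
G^{N/2}=c_1\cosh^N\psi+c_2\sinh^N\psi . \tag{9}
$$

The solution is given by the two quadratures

$$
x'^2=C-kx^2+Mc_1x^N,\qquad y'^2=C-M_r-ky^2-Mc_2y^N .
$$

### B. Harmonic couplings

For $(1,-1)$, $W$ is harmonic. Thus $W=\mathrm{Re}(cw^N)$ with $w=u+iv$ and $c$ complex, that is,

$$
G^{N/2}=\mathrm{Re}\left[c\,(e^{\psi}+ie^{-\psi})^N\right]. \tag{10}
$$

One complex quadrature solves the system:

$$
w'^2=C+2iM_r-kw^2+2iMc\,w^N .
$$

### C. Triangular couplings

For $(1,0)$ we have $W=c_1u^N+c_2u^{N-1}v$, that is,

$$
G^{N/2}=c_1e^{N\psi}+c_2e^{(N-2)\psi}. \tag{11}
$$

The equation for $u$ decouples, and the constraint becomes $u'v'-u''v=M_r+Mc_1u^N$. Therefore

$$
u'^2=C-ku^2+\frac{2Mc_2}{N}u^N,\qquad v=u'\int\frac{M_r+Mc_1u^N}{u'^2}\,d\eta .
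$$

If $u$ is constant, the equation for $v$ in (6) is linear with constant coefficients.

## IV. Completeness of the List

### A. Return maps

Let $k\ne0$ and $M_r\neq0$. Write $r=r_0e^s$ with $r_0^2=M_r/k$, and divide $K$ and $p$ by $(-M_r^2/k)^{1/2}$. These constants may be complex. With $s$ as the independent variable, (5) becomes

$$
\frac{d\psi}{ds}=\frac{\partial K}{\partial p},\qquad \frac{dp}{ds}=-\frac{\partial K}{\partial\psi},\qquad K=\left[D(s)+p^2+\epsilon\,e^{(N+2)s}f(\psi)\right]^{1/2}, \tag{12}
$$

where $D=e^{4s}-e^{2s}$ and $\epsilon=-Mr_0^N/M_r$.

The zeros of $D$ are the integer multiples of $i\pi$. On $\mathrm{Re}\,s>0$ we take the branch $\sqrt D\sim e^{2s}$, which has period $i\pi$. We use two loops based at $s=1$:

- $\ell_0$ goes once counterclockwise around the segment $[0,i\pi]$ and encloses no other zero.
- $\ell_1$ is $\ell_0+i\pi$, joined to the base point along $\mathrm{Re}\,s=1$.

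Each loop encloses two zeros, so for small $p$ and $\epsilon$ the root $K$ returns to its initial branch. Integrating (12) along $\ell_0$ and $\ell_1$ defines holomorphic area-preserving maps $T_0$ and $T_1$ of $(\psi,p)$. They depend analytically on $\epsilon$, and we shall see in Section IV B that they are the identity at $\epsilon=0$.

*If the model is integrable, then $T_0$ and $T_1$ commute.*

To prove this, restrict the third integral to $s=1$ and a generic value of $M_r$. The section $s=1$ is transversal to the flow. We therefore obtain a meromorphic function $J(\psi,p,\epsilon)$ which is invariant under both maps and is not a function of $\epsilon$ alone.

Following Poincaré, expand $J$ in a Laurent series in $\epsilon$. Subtract the finitely many leading terms whose coefficients are constant, and divide by the next power of $\epsilon$. Near a generic point $(\psi,p)$, the new invariant $J$ is holomorphic and has a nonzero differential in $(\psi,p)$ at $\epsilon=0$.

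Choose there a coordinate $\theta$ with $d\psi\wedge dp=d\theta\wedge dJ$. For small $\epsilon$ the maps are close to the identity and can be written in this chart. They preserve $J$ and the area, so they have the form $(\theta,J)\mapsto(\theta+t_i(J,\epsilon),J)$. Such maps commute, and the identity $T_0T_1=T_1T_0$ extends by analytic continuation.

### B. Periods

Expand $K=\sum\sigma_{jm}(s)F_{jm}$, where

$$
F_{jm}=(\epsilon f)^jp^{2m},\qquad \sigma_{jm}=\frac{\Gamma(\frac32)\,e^{j(N+2)s}D^{\frac12-j-m}}{j!\,m!\,\Gamma(\frac32-j-m)} .
$$

The term $j=m=0$ does not affect (12) and is dropped. Put $\zeta=e^{i\pi N}$. On $\mathrm{Re}\,s>0$ we have $\sigma_{jm}(s+i\pi)=\zeta^j\sigma_{jm}(s)$. So if $\Pi_{jm}$ is the integral of $\sigma_{jm}$ over $\ell_0$, its integral over $\ell_1$ is $\zeta^j\Pi_{jm}$.

For $\mathrm{Re}\,N$ sufficiently negative, both vertical sides of $\ell_0$ can be pushed to $\mathrm{Re}\,s=+\infty$. This gives $\Pi_{jm}=2(1-\zeta^j)\int_0^\infty\sigma_{jm}\,ds$, with the finite part taken at $s=0$. The substitution $t=e^{-2s}$ turns this into a Beta integral:

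$$
\Pi_{jm}=\frac{\sqrt\pi}{2}\,\frac{(1-\zeta^j)\,\Gamma(j+2m-1-jN/2)}{j!\,m!\;\Gamma(m+\frac12-jN/2)} . \tag{13}
$$

The left side is entire in $N$, so (13) holds for all $N$, as a limit where necessary. In particular $\Pi_{0m}=0$. At $\epsilon=0$, $p$ is constant and $\psi$ changes by $\partial_p\sum_m\Pi_{0m}p^{2m}=0$, as claimed above.

### C. The commutator

Let $\{A,B\}=A_\psi B_p-A_pB_\psi$. Iterating $dA/ds=\{A,K\}$, the change of $\psi$ along a path $\ell$ is

$$
\Delta\psi=\sum_{n\ge1}\ \sum_{a_1,\dots,a_n}\left(\int_\ell\sigma_{a_1}\cdots\sigma_{a_n}\right)\{\cdots\{\psi,F_{a_1}\},\dots,F_{a_n}\}. \tag{14}
$$

Here $a_i=(j_i,m_i)$, the integrals are iterated along $\ell$, and the brackets are evaluated at the initial point. If $p$ has weight 1 and $\epsilon$ has weight 2, each bracket raises the weight. Thus (14) gives each Taylor coefficient in $(p,\epsilon)$ as a finite sum.

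Take for $\ell$ the commutator of $\ell_0$ and $\ell_1$, and let $P[f]$ be the coefficient of $\epsilon^3p^0$ in $\Delta\psi$. Integrability requires $P[f]=0$. We determine $P$ in three steps.

*First, its form.* $P$ is a homogeneous cubic polynomial in $f$ and its derivatives, with coefficients entire in $N$. Each bracket contains one $p$-derivative and one $\psi$-derivative. A term with $n$ brackets can therefore contribute only if $\sum j_i=3$ and $2\sum m_i=n$.

Since $j_i+m_i\ge1$, we get $n\le3+n/2$, so $n$ is 2, 4 or 6. One $\psi$-derivative acts on $\psi$ itself, so the term carries $n-1$ derivatives of $f$ in total. If $n=6$, every $F_{a_i}$ is $\epsilon f$ or $p^2$, and no undifferentiated $f$ survives.

Moreover, if $f_1$ vanishes at the initial point, then $(\psi,0)$ is a stationary solution of (12). Hence $P$ is divisible by $f_1$. Altogether,

$$
P=f_1Q,\qquad Q=q_1f^2+q_2ff_2+q_3f_1^2+q_4f_2^2+q_5f_1f_3, \tag{15}
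$$

where the $q_i$ are entire functions of $N$ and do not depend on $f$.

*Second, its relation to $E$.* Let $N\ne0,1$ be real. Any values $f>0$, $f_1\ne0$, $f_2$ are the initial data of a local analytic solution of $E[f]=0$. By Section III the corresponding model is integrable, so $Q$ vanishes on it.

The polynomial $Q-q_5E/(N-1)$ does not contain $f_3$ and vanishes for all these values of $(f,f_1,f_2)$. It is therefore zero. Thus $Q=\kappa E$, and comparing the coefficients of $f^2$ gives

$$
q_1=N^2(N-2)^2\,\kappa . \tag{16}
$$

*Third, the coefficient $q_1$.* Terms with a single derivative of $f$ come only from $n=2$. On a commutator, single integrals vanish and a double integral is a determinant of periods [15]:

$$
\int_\ell\sigma_a\sigma_b=\pm\left(\oint_{\ell_0}\sigma_a\oint_{\ell_1}\sigma_b-\oint_{\ell_1}\sigma_a\oint_{\ell_0}\sigma_b\right).
$$

The sign depends only on the ordering convention. Let $A_j(p)=\sum_m\Pi_{jm}p^{2m}$. By the Jacobi identity, the $n=2$ part of (14) is

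$$
\pm\,\partial_p\Big\{\sum_{j\ge1}(\epsilon f)^jA_j,\ \sum_{j\ge1}(\zeta\epsilon f)^jA_j\Big\}.
$$

Its coefficient of $\epsilon^3$ is

$$
\pm(\zeta^2-\zeta)\,f^2f_1\,\partial_p\left(A_1\partial_pA_2-2A_2\partial_pA_1\right). \tag{17}
$$

Setting $p=0$ gives $q_1=\pm2(\zeta^2-\zeta)(\Pi_{10}\Pi_{21}-2\Pi_{11}\Pi_{20})$. We insert (13) and extract the common Gamma factors. What remains is

$$
\tfrac12(1-N)^2(2-N)+\tfrac14N(2-N)(1-2N)=\tfrac14(2-N)(2-3N).
$$

With (16), we arrive at

$$
P[f]=\kappa(N)\,f_1\,E[f], \tag{18}
$$

$$
\kappa(N)=\pm\frac{\pi}{16}\,\frac{\zeta(1-\zeta)^3(1+\zeta)(2-3N)}{N^2(2-N)}\ \frac{\Gamma(-\frac N2)\,\Gamma(1-N)}{\Gamma(\frac{3-N}2)\,\Gamma(\frac32-N)} . \tag{19}
$$

The coefficients of $P$ are continuous in $N$, so (18) also holds at $N=1$ and $N=2$.

### D. The classification

It remains to locate the zeros of $\kappa$. At $N=1$ the zero of $1+\zeta$ cancels the pole of $\Gamma(1-N)$, and $\kappa=\pm i\pi^2$. At $N=2$ the triple zero of $(1-\zeta)^3$ cancels three simple poles, so again $\kappa\neq0$. The zeros in $-2\le N\le4$ are

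$$
N=-2,\ -1,\ \tfrac23,\ \tfrac32,\ \tfrac52,\ 3,\ \tfrac72,\ 4 .
$$

The first is stiff matter, and the others correspond to the set (1). Elsewhere integrability forces $f_1E[f]=0$, and by analyticity one of the two factors vanishes identically. Together with Section III, this proves our main result.

**Theorem 1.** *Let $k\neq0$, and let $\gamma\in[0,2]$ be different from $4/3$ and $2$ and not in $\mathcal S$. The FRW model with this fluid and radiation is integrable near $\phi_0$ if and only if $G$ is constant or $E[G^{N/2}]=0$. The second alternative means that $G$ has one of the forms (9), (10), (11), up to a shift and a reflection of $\psi$.*

In particular, whenever a third meromorphic integral exists, there is one that is linear or quadratic in the velocities.

## V. Theories with a Non-Invertible Gravitational Constant

Suppose now that $dG/d\phi=0$ at $\phi_0$, so that $G$ has no analytic inverse there. This is the situation for which hyperextended theories were introduced. In this case we can also exclude integrals that exist only for given values of $M$ and $M_r$.

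The GR solution $\phi=\phi_0$ gives a common fixed point $(\psi_0,0)$ of all the return maps. Suppose that, for one value of $\epsilon$, there is a nonconstant first integral meromorphic near this complex solution. Then the return maps preserve a nonconstant germ $U/V$, with $U$ and $V$ holomorphic.

It follows that, for each $n$, the group of their $n$-jets has an abelian subgroup of finite index. This is the theorem of Morales-Ruiz, Ramis and Simó [14]. Since we need it on a single energy level, we recall the argument.

The Zariski closures $\mathcal G_n$ of the jet groups project onto one another. So every element of the Lie algebra of $\mathcal G_n$ lifts to a formal vector field $Z$ whose jets lie in all these Lie algebras. Preservation of the area and the identity $(U\circ T)V=U(V\circ T)$ are algebraic conditions on each jet. Hence $Z$ has zero divergence and is annihilated by $V\,dU-U\,dV\neq0$. Two such fields have zero determinant. That determinant is, up to sign, a Hamiltonian for their Lie bracket, so they commute. The identity component of $\mathcal G_n$ is thus abelian.

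Now let $\kappa\neq0$ and $f_1E[f]\not\equiv0$, and let $n$ be the order of the zero of $f_1E[f]$ at $\psi_0$. By the above, an integral forces the $n$-jets of $T_0^l$ and $T_1^l$ to commute for some $l\ge1$.

Section IV C applies equally to the loops $\ell_0^l$ and $\ell_1^l$. The periods are multiplied by $l$, so (18) holds with $l^2\kappa$ in place of $\kappa$. The coefficient of $(\psi-\psi_0)^np^0$ in $\Delta\psi$ is then an analytic function of $\epsilon$ with a nonzero $\epsilon^3$ term. Its zeros, taken over all $l$, form a countable set.

If $\gamma$ is rational, $\epsilon$ need not be small. Along the GR solution, $K^2$ is then a Laurent polynomial in $e^{s/d}$ for some integer $d$. Its nonzero roots are simple and constant in number for $\epsilon$ outside a finite set. The loops can be deformed along any path in $\epsilon$ that avoids this set. The jets of the return maps solve linear differential equations, so they continue analytically along such a path. We have shown:

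**Theorem 2.** *Let $k$ and $\gamma$ be as in Theorem 1, with $\gamma$ rational. Suppose that $G$ is stationary at $\phi_0$ but is neither constant nor of the forms (9)-(11). Then for all $M,M_r>0$, except for countably many values of $MM_r^{N/2-1}$, the equations at these fixed values have no nonconstant first integral meromorphic near the complex GR solution. For irrational $\gamma$ the same holds when $MM_r^{N/2-1}$ is small.*

## VI. Particular Fluids and Couplings

### A. Dust

For $N=1$, Eq. (8) reduces to $E=(f_2-f)^2$ with $f=\sqrt G$. The two alternatives of Theorem 1 combine into $f_1^2=f^2-c$, with $c$ constant. By (3), *curved universes with dust and radiation are integrable if and only if, for some constant $c$,*

$$
2\,\omega\left(1-\frac cG\right)=3c\,\phi\left(\frac{dG^{-1}}{d\phi}\right)^2 . \tag{20}
$$

Apart from constant $G$, these are the theories of conformal type, in which $W$ is linear in $u$ and $v$. Equations (6) then describe two oscillators under constant forces, a simplification known from [6]. Equation (20) shows that dust admits no other integrable theory.

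For $G=1/\phi$, the condition is $2\omega+3=3/(1-c\phi)$. For $G^{-1}=1-\xi\phi^2$ and $\omega=\phi$, it is $\xi=0$ or $\xi=1/6$, and Theorem 2 applies to every other $\xi$.

### B. Brans-Dicke and quadratic couplings

Let $\gamma$ be as in Theorem 1. In BD theory $f=e^{\beta\psi}$ with $\beta^2=3N^2/(2\omega+3)$, and

$$
E=f^2\,(\beta^2-N^2)\left[\beta^2-(N-2)^2\right].
$$

The integrable values are therefore exactly

$$
\omega=0\qquad\text{and}\qquad\omega=\frac{18(1-\gamma)}{(2-3\gamma)^2},
$$

the second being absent for $\gamma=2/3$.

In the attractor model of Damour and Nordtvedt [17], $f=e^{b\psi^2/2}$ with $b\ne0$. Then $E/f^2$ is a polynomial with leading term $b^4\psi^4$. This model is integrable for none of these fluids.

### C. The remaining fluids

For $\gamma\in\mathcal S$ we do not have a full classification. Theorem 1 cannot hold unchanged on all of $\mathcal S$. For $\gamma=1/3$, the coupling $f=\cosh\psi+\cosh^3\psi$ has $E\neq0$. Yet it gives $W=2x^3-xy^2$, which after $y\to iy$ is an integrable Hénon-Heiles system [16].

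We can nevertheless exhibit non-integrable theories for each $\gamma\in\mathcal S$.

Consider first $N=\frac23,\frac32,\frac52,3,\frac72$. Here $\zeta\ne1$ and $A_1\not\equiv0$. The last bracket in (17) is odd in $p$, so (17) vanishes identically only if $A_2/A_1^2$ is constant. Equation (13) excludes this:

- For $N=\frac32,\frac52,\frac72$, we have $A_1(0)\ne0$ and $A_2(0)=0$, while $A_2\not\equiv0$.
- For $N=3$, we have $A_1(0)=0$ and $A_2(0)\neq0$.
- For $N=\frac23$, the two series differ at fourth order:

$$
\frac{A_1^2}{A_1(0)^2}=1-\frac83p^2-\frac{208}{63}p^4+\dots,\qquad \frac{A_2}{A_2(0)}=1-\frac83p^2-\frac{112}{9}p^4+\dots
$$

So some coefficient of $\epsilon^3p^{2m}$ in $\Delta\psi$ contains the monomial $f^2f_1$. For $f=e^{\beta\psi}$, this coefficient is $f^3$ times a polynomial in $\beta$ with a nonzero linear term. At most finitely many BD theories are therefore integrable.

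There remain $N=4$ and $N=-1$. Take $f=1$, $f_1=0$, $f_2=b$ at $\psi_0$, and set $M_r=0$. Linearizing (5) about the GR solution gives

$$
\left[\vartheta^2+\left(\tfrac N2+1\right)\vartheta+\tfrac b2-z\,\vartheta(\vartheta+2)\right]\delta\psi=0,\qquad \vartheta=r\frac{d}{dr},\quad z=\frac kMr^{2-N}.
$$

This is a hypergeometric equation in $z$, with exponent differences

$$
\frac{\sqrt{(N/2+1)^2-2b}}{2-N},\qquad\frac12,\qquad\frac2{2-N}.
$$

The loops that close in $(\ln r,K)$ form a normal subgroup with abelian quotient in the fundamental group of the $z$-plane minus $\{0,1\}$. By the argument of Section V with $n=1$, a nonconstant meromorphic integral on this level would make the monodromy group solvable up to finite index.

By Kimura's theorem [18], this requires that a signed sum of the three differences be an odd integer, or that two of them be half-odd integers, or that all three be rational. For large $b$ the first difference is imaginary, and the third is $-1$ or $2/3$. None of the conditions holds.

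An integrable model would provide such an integral on $M_r=0$, by fixing a generic $M$ and expanding in $M_r$ as in Section IV A. So these theories are not integrable. The argument also applies to dust without radiation, where the third difference is 2. Combining this subsection with Theorem 1 and the integrals given in Section II, we obtain:

**Theorem 3.** *Let $k\ne0$ and $0\le\gamma\le2$. The FRW models with this fluid and radiation are integrable for all $G(\phi)$ and $\omega(\phi)$ if and only if $\gamma=4/3$ or $\gamma=2$.*

## VII. Conclusions

Torres and Vucetich solved the hyperextended cosmologies for arbitrary couplings in vacuum, radiation and stiff matter universes. We have shown that no further barotropic fluid can be added to the radiation while keeping every curved model integrable. For all the other fluids but seven, we have found every integrable theory and reduced it to quadratures. Of the two free functions in (2), only three constants and the freedom to redefine $\phi$ survive. For dust the criterion is the single relation (20).

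The negative statements concern meromorphic first integrals of curved models. They do not exclude particular exact solutions or infinitely branched integrals. Nor do they exclude further solvable theories when the curvature or the radiation is set to zero from the start.

The classification for the seven values in (1) remains open. The example at $\gamma=1/3$ shows that it will contain at least one additional theory.
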